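# The sharp entropy threshold for large-amplitude solutions of the multi-species Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cutoff Boltzmann equation with hard potentials on $\mathbb T^3$, for a mixture with arbitrary masses. We prove that data of amplitude $M$ with polynomial velocity tails give a unique global solution as soon as their relative entropy is at most $\varepsilon M^{-2}\log M$. The solution stays of size $O(M)$ in a weighted $L^\infty_xL^2_v$ norm and relaxes exponentially. The rate $M^{-2}\log M$ is optimal for this bound, including the logarithm. In the Gaussian-weighted norm of Ko, Lee and Son, we reduce the constant in the decay estimate from $M^2e^{CM^2}$ to $M^2$, and we show that no polynomial threshold preserves that norm.

## 1. Introduction

### Setting

Fix $N\ge1$ species with masses $m_i>0$. Write $z=(i,v)\in Z=\{1,\dots,N\}\times\mathbb R^3$, $\int dz=\sum_i\int dv$ and $\langle z\rangle=(1+m_i|v|^2)^{1/2}$. On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ we consider

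$$
DF:=(\partial_t+v\cdot\nabla_x)F=\sum_j\iint_{\mathbb R^3\times\mathbb S^2}B_{ij}\,[F(z')F(z_*')-F(z)F(z_*)]\,d\sigma\,dv_*. \tag{1.1}
$$

Here $z_*=(j,v_*)$, $z'=(i,v')$ and $z_*'=(j,v_*')$. With $u=v-v_*$, $\alpha=m_j/(m_i+m_j)$ and $\beta=1-\alpha$,

$$
v'=v-\alpha u+\alpha|u|\sigma,\qquad v_*'=v-\alpha u-\beta|u|\sigma .
$$

The kernels are $B_{ij}=|u|^\gamma b_{ij}(s)$, where $s=\sigma\cdot u/|u|$ and $0\le\gamma\le1$. Each $b_{ij}=b_{ji}\ge0$ is bounded, measurable and not a.e. zero. Hard spheres are included.

Fix the Maxwellian $\mu(z)=n_i(m_i/2\pi)^{3/2}e^{-m_i|v|^2/2}$ with all $n_i>0$. The relative entropy is

$$
H(F)=\iint\mu\,\psi(F/\mu)\,dz\,dx,\qquad \psi(y)=y\log y-y+1.
$$

We call $F_0$ *normalized* if it has the same species masses, total momentum and total energy as $\mu$. We use the norms

$$
|F|_{p,a}=\|\langle z\rangle^aF\|_{L^p(Z)},\quad |F|_p=|F|_{p,0},\quad \|F\|_k=\sup_{x,z}\langle z\rangle^k|F|,\quad \|F\|_W=\sup_{x,z}W|F|,
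$$

where $W=\langle z\rangle^q\mu^{-1/2}$. Suprema are essential suprema, and pointwise statements hold a.e. A *solution* is a nonnegative mild solution with $\|F(t)\|_k$ locally bounded in time. Constants $c,C$ may depend on the masses, the kernels, $\mu$, $k$ and $q$. They do not depend on the data unless this is indicated.

### Previous results

The best large-amplitude result for mixtures is due to Ko, Lee and Son [18]. They assume $q>4$ and $b_{ij}(s)\le C|s|$. They show that normalized data with $\|F_0-\mu\|_W\le M$ and $H(F_0)\le\varepsilon(M)$ give a global solution with

$$
\|F(t)-\mu\|_W\le CM^2e^{CM^2}e^{-\lambda t}.
$$

The threshold $\varepsilon(M)$ is not specified. Polynomial tails for mixtures were treated by Briant and Daus [2], for small data.

For one species, the large-amplitude theory was developed by Duan, Huang, Wang and Yang [9], Duan and Wang [11], and Duan, Ko and Lee [10]. Polynomial tails were reached by Cao [5] and recently by He, Jiang, Kim, Lee and Park [16]. To my knowledge, none of these works gives a threshold polynomial in $M$ or proves a threshold optimal. Critical results of other kinds include [15], for soft potentials near vacuum, and [7], on low-regularity stability for hard spheres.

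### New results

**Theorem 1.** There is $k_0$ such that for every $k\ge k_0$ there are $\varepsilon,\lambda,C>0$ with the following property. Let $M\ge2$ and $F_0\ge0$ satisfy

$$
\|F_0\|_k\le M,\qquad H(F_0)\le\varepsilon\,\frac{\log M}{M^2}. \tag{1.2}
$$

(a) Equation (1.1) has a unique global solution, and

$$
\sup_{t,x}|F(t,x)|_{2,5}\le CM,\qquad \sup_t\|F(t)\|_k\le CM^2. \tag{1.3}
$$

(b) If $F_0$ is normalized, then $\|F(t)-\mu\|_k\le CM^2e^{-\lambda t}$ for all $t\ge0$.

The first bound in (1.3) shows that the density, energy and energy flux remain $O(M)$. It fails under any asymptotically larger threshold.

**Theorem 2 (sharpness).** Let $k\ge k_0$, and let $\Omega(M)\to\infty$ as $M\to\infty$, arbitrarily slowly. There are $M_n\to\infty$ and data $F_0^n\ge0$ with

$$
\|F_0^n\|_k\le M_n,\qquad H(F_0^n)\le\Omega(M_n)\frac{\log M_n}{M_n^2},\qquad \frac1{M_n}\sup_{t,x}|F^n(t,x)|_{2,5}\to\infty,
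$$

where $t$ ranges over the lifespan of the solution $F^n$.

**Theorem 3 (Gaussian norm).** Let $q>2$.

(a) There are $C_*,C,\lambda>0$ such that, if $M\ge2$ and $F_0\ge0$ is normalized with $\|F_0\|_W\le M$ and $H(F_0)\le e^{-C_*M^4}$, then

$$
\|F(t)-\mu\|_W\le CM^2e^{-\lambda t}\qquad(t\ge0).
$$

(b) Suppose $b_{11}(s)\ge c|s|$. For arbitrarily large $M$ there are normalized data $F_0\ge0$ with $\|F_0\|_W=M$ and $H(F_0)\le\exp(-cM^{2/(q+2)})$ for which $\|F(t)\|_W$ becomes unbounded in finite time.

Theorem 3(a) contains the main theorem of [18]. Theorem 3(b) shows that the change of norm in Theorem 1 is necessary. Theorems 1 and 2 appear to be new even for one species of hard spheres.

We do not optimize $k_0$, and we do not claim that the factor $M^2$ in the $L^\infty$ bounds is optimal. Theorem 2 asserts unbounded amplification, not blow-up.

### Method

We compare $\langle z\rangle^kF$ with a barrier $L(t)\lesssim M$, using the nonlinear loss term as in the maximum principle of [12]. The new point is that the barrier may be crossed. We control only the overshoot, in $L^\infty_xL^{8/3}_v$ with a higher velocity weight. Since $8/3<3$, dispersion closes this estimate exactly at the critical scale. The dispersive change of variables is the one used in [14, 9].

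Theorem 2 follows from scaling, the relative entropy method (see [19]) and smooth Euler implosions [3, 6]. Implosions were used for kinetic equations with very hard potentials in [1, 17].

## 2. Collision estimates

Let $z^+$ be whichever of $z',z_*'$ has the larger bracket $\langle\cdot\rangle$, and let $z^-$ be the other. Denote their velocities by $v^\pm$. Conservation of energy gives

$$
\langle z\rangle\le\sqrt2\,\langle z^+\rangle,\qquad |u|=|v^+-v^-|\le C\langle z^+\rangle .
$$

Define

$$
P(F,G)=\sum_j\iint B_{ij}F(z^+)G(z^-)\,d\sigma\,dv_*,\qquad \mathcal R(G)=\sum_j\iint B_{ij}G(z_*)\,d\sigma\,dv_* .
$$

Then (1.1) reads $(D+\mathcal R(F))F=P(F,F)$. For $G\ge0$,

$$
\mathcal R(G)(z)\asymp\sum_j\int|v-y|^\gamma G_j(y)\,dy\le C\langle z\rangle|G|_{1,1}\le C\langle z\rangle|G|_{2,3}. \tag{2.1}
$$

Put $\nu=\mathcal R(\mu)\asymp\langle z\rangle^\gamma$. Then $P(\mu,\mu)=\nu\mu$.

**Lemma 1.** There is $k_1\ge5$ such that, for $k\ge k_1$, $F,G\ge0$, $a\ge1$, $a'\ge0$ and $3/2<p<3$ with conjugate exponent $p'$,

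$$
P(F,G)\le C\langle z\rangle^{1-a}|F|_{p,a}|G|_{p'}, \tag{2.2}
$$

$$
\langle z\rangle^kP(F,G)\le\tfrac18|F|_{\infty,k}\mathcal R(G)+C\langle z\rangle^{k+1-a-a'}|F|_{2,a}|G|_{2,a'}, \tag{2.3}
$$

$$
\langle z\rangle^kP(F,G)\le|F|_{\infty,k}\big(\tfrac18\mathcal R(G)+C|G|_{2,3}\big). \tag{2.4}
$$

*Proof.* Let $\zeta(s)=2\alpha\beta(1-s)\in[0,1]$. Then $|v-v'|=\ell_1|u|$ and $|v-v_*'|=\ell_2|u|$, where

$$
\ell_1^2=\frac{m_j}{m_i}\zeta,\qquad \ell_2^2=1-\zeta\ge2\alpha\beta(1+s).
$$

For fixed $|u|$ and $s$, rotation invariance makes the directions of $v-v'$ and of $v-v_*'$ uniformly distributed. Polar coordinates therefore give

$$
\iint|u|^{\gamma'}\phi(s)G(\tilde v)\,d\sigma\,dv_*=2\pi\int_{-1}^1\phi\,\ell^{-3-\gamma'}ds\int|v-y|^{\gamma'}G(y)\,dy \tag{2.5}
$$

for $\gamma'\ge0$, $\phi\ge0$, and $(\tilde v,\ell)=(v',\ell_1)$ or $(v_*',\ell_2)$.

Take $\phi=((1-s)/(1+s))^{1/3}$. Both $\int\phi^p\ell_1^{-3}ds$ and $\int\phi^{-p'}\ell_2^{-3}ds$ are finite, since $p,p'\in(3/2,3)$. Hölder's inequality and (2.5) give $\iint F(z')G(z_*')\le C|F|_p|G|_{p'}$. The same holds with $z'$ and $z_*'$ exchanged, so

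$$
\iint F(z^+)G(z^-)\,d\sigma\,dv_*\le C|F|_p|G|_{p'}. \tag{2.6}
$$

Since $B_{ij}\le C\langle z\rangle^{1-a}\langle z^+\rangle^a$, this proves (2.2).

For (2.3), first consider the region $\langle z^-\rangle>\langle z\rangle/k$. There $B_{ij}\le C\langle z\rangle^{1-a-a'}\langle z^+\rangle^a\langle z^-\rangle^{a'}$, and (2.6) gives the last term of (2.3).

In the remaining region we use constants independent of $k$. For large $k$ we have $\langle z\rangle\ge k$ and $|v^-|\le(C/k)\min(|v|,|v^+|)$. If $m^+$ is the mass of $z^+$, it follows that

$$
\frac{\langle z\rangle}{\langle z^+\rangle}\le\Big(1+\frac Ck\Big)\sqrt{\frac{m_i}{m^+}}\,\frac{|v-v^-|}{|u|}=\Big(1+\frac Ck\Big)\begin{cases}\zeta^{1/2},&z^-=z',\\(1-\zeta)^{1/2},&z^-=z_*'.\end{cases}
$$

By (2.5) and (2.1), this region contributes at most

$$
C|F|_{\infty,k}\mathcal R(G)\int_0^1y^{(k-3-\gamma)/2}dy\le\frac Ck|F|_{\infty,k}\mathcal R(G).
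$$

This proves (2.3) for large $k$. Taking $a=k-2$ and $a'=3$ gives (2.4). ∎

From now on $k\ge k_0:=\max(k_1+1,132)$, and we set $w=\langle z\rangle^k$ and $k'=\frac45(k-2)$. Hölder's inequality gives

$$
|f|_{2,k'}\le|f|_1^{1/5}|f|_{8/3,k-2}^{4/5}\le C|f|_1^{1/5}|f|_{\infty,k}^{4/5},\qquad |f|_{8/5}\le|f|_1^{2/5}|f|_{8/3}^{3/5}. \tag{2.7}
$$

**Lemma 2.** For $q>2$, $\;WP(W^{-1},W^{-1})\le C\langle z\rangle^{-1}$.

*Proof.* Since $\mu(z')\mu(z_*')=\mu(z)\mu(z_*)$, the left side is at most

$$
C\sum_j\iint|u|^\gamma\mu(z_*)^{1/2}\big(\langle z'\rangle^{-q}+\langle z_*'\rangle^{-q}\big)\,d\sigma\,dv_*.
$$

As $\sigma$ varies, $v'$ and $v_*'$ run over spheres of radius comparable to $|u|$. For $q>2$, the surface integral of $(1+|y|)^{-q}$ is bounded uniformly over all spheres. So the $\sigma$-integral of the bracket is at most $C(1+|u|)^{-2}$. Integrating in $v_*$ gives $C\langle z\rangle^{\gamma-2}$. ∎

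**Equilibria.** We use two classical facts (see [8, 19]).

- The solutions of $\phi(z)+\phi(z_*)=\phi(z')+\phi(z_*')$, called *collision invariants*, are spanned by the species indicators, $m_iv$ and $m_i|v|^2$.
- Suppose $F\ge0$ has finite mass and energy, no component of $F$ is zero, and $F(z)F(z_*)=F(z')F(z_*')$. Then $F$ is the exponential of a collision invariant.

In both statements it suffices that the identity hold where $b_{ij}>0$. Indeed, suppose $\Phi(\omega)=\Phi(\sigma)$ for a.e. pair of unit vectors with $b_{ij}(\omega\cdot\sigma)>0$. Then $\arctan\Phi$ is fixed by averaging against $b_{ij}$. By the Funk–Hecke formula, this averaging has eigenvalues less than $1$ on nonconstant spherical harmonics. Hence $\Phi$ is constant.

## 3. Local theory

We repeatedly use that $\int_0^te^{-\int_s^t\mathcal R}\,\mathcal R(s)\,ds\le1$ along a characteristic when $\mathcal R\ge0$.

**Lemma 3.** The following hold for $x\in\mathbb T^3$ and for $x\in\mathbb R^3$.

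(i) If $F_0\ge0$ and $\|F_0\|_k\le A$, there is a unique solution on $[0,c/A]$, and $\|F(t)\|_k\le2A$ there.

(ii) If $|F(t,x)|_{2,3}\le A'$ for $t<T$, then $\|F(t)\|_k\le2e^{CA't}\|F_0\|_k$ for $t<T$. If $T<\infty$, the solution continues past $T$.

(iii) Suppose solutions $F^n$ are bounded in $\|\cdot\|_k$ on $[0,T]$, uniformly in $n$, and $F_0^n\to F_0$ a.e. Then $F_0$ has a solution on $[0,T]$, and $F^n(t)\to F(t)$ a.e. for each $t$.

*Proof.* Given $F\ge0$, define $\tilde F\ge0$ by $(D+\mathcal R(F))\tilde F=P(F,F)$ and $\tilde F(0)=F_0$. By (2.4), with suprema over $[0,T]$,

$$
\sup\|\tilde F\|_k\le\|F_0\|_k+\big(\tfrac18+CT\sup|F|_{2,3}\big)\sup\|F\|_k. \tag{3.1}
$$

So the set $\{F\ge0:\sup\|F\|_k\le2A\}$ is invariant when $T=c/A$. For $F,G$ in this set and $\Delta=F-G$,

$$
(D+\mathcal R(F))(\tilde F-\tilde G)=P(\Delta,F)+P(G,\Delta)-\mathcal R(\Delta)\tilde G .
$$

Apply (2.4) with exponent $k-1$ to the first term and with exponent $k$ to the second, and use (2.1). The right side is then bounded in absolute value by

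$$
\langle z\rangle^{1-k}\|\Delta\|_{k-1}\big(\tfrac18\mathcal R(F)+CA\big).
$$

For small $c$, the map is therefore a $\frac12$-contraction in $\sup_t\|\cdot\|_{k-1}$. The invariant set is complete in this norm, which proves (i).

For (ii), apply (3.1) with $\tilde F=F$ on successive intervals of length $c/A'$.

For (iii), each Picard iterate converges a.e. as $n\to\infty$, by dominated convergence. The iterates converge to the solution uniformly in $n$. This proves (iii) on a time interval of fixed length, and we repeat the argument. ∎

Solutions on $\mathbb T^3$ satisfy the conservation laws. If $F_0\ge ce^{-C|v|^2}$, the mild form gives $|\log F|\le C'\langle z\rangle^2$ locally in time, with $C'$ depending on the solution. All integrals in the usual entropy identity then converge absolutely, so $H(F(t))\le H(F_0)$.

## 4. Entropy and dispersion

In this section $F$ is a solution with $H(F(t))\le H$ throughout its lifespan. Set

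$$
G=(F-2\mu)_+,\qquad \rho(t,x)=|G|_1,\qquad h(t,x)=\int\mu\,\psi(F/\mu)\,dz .
$$

We have $\psi(y)\ge c(y-1)^2$ for $y\le2$, and $\psi(y)\ge cy\log y$ for $y\ge2$. In particular, $\|F(t)-\mu\|_{L^1}\le C\sqrt H$ if $H\le1$. Splitting $G$ according to whether $F\le\sqrt\Lambda\,\mu$ gives, for $\Lambda\ge2$,

$$
\rho\wedge\Lambda\le C\min(\sqrt\Lambda,h)+C\min(\Lambda,h/\log\Lambda). \tag{4.1}
$$

For $\phi\ge0$ on $\mathbb T^3$, substitute $y=x-\tau v$ and sum over the periods to get

$$
\int\langle z\rangle^{-4}\phi(x-\tau v)\,dz\le C(1+\tau^{-3})\|\phi\|_{L^1}. \tag{4.2}
$$

For $a>0$ and $\frac13<\theta\le1$ we also have

$$
\int_0^\infty e^{-a\tau}\min\big(A,(1+\tau^{-3})B\big)^\theta d\tau\le C_{a,\theta}A^{\theta-1/3}B^{1/3}. \tag{4.3}
$$

Indeed, $\min(A,B)^\theta\le A^{\theta-1/3}B^{1/3}$, and the integral of $\min(A,\tau^{-3}B)^\theta$ is computed by scaling.

**Lemma 4.** For $\Lambda\ge2$, $\tau_0\ge0$, $a>0$ and $\frac13<\theta\le1$,

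$$
\int_0^te^{-a\tau}\Big(\int\langle z\rangle^{-4}(\rho\wedge\Lambda)\big(t-\tau,x-(\tau+\tau_0)v\big)dz\Big)^\theta d\tau\le C_{a,\theta}\Lambda^{\theta-1}\Big(\frac{\Lambda^2H}{\log\Lambda}\Big)^{1/3}.
$$

*Proof.* Apply (4.2) and (4.3) to each term of (4.1). The result is at most a constant times

$$
\Lambda^{(\theta-1/3)/2}H^{1/3}+\Lambda^{\theta-1/3}(H/\log\Lambda)^{1/3}.
$$

Since $\theta>1/3$, the first term is bounded by a constant times the second. ∎

The next lemma shows that any vacuum is filled in unit time, whatever the amplitude.

**Lemma 5.** There are $\nu_0,\varepsilon_0>0$ with the following property. Suppose $t\ge1$, $\Lambda\ge2$, $|F|_{1,2}\le\Lambda$ on $[t-1,t]\times\mathbb T^3$, and $\Lambda^2H/\log\Lambda\le\varepsilon_0$. Then $\mathcal R(F)(t)\ge\nu_0$.

*Proof.* Let $d=(\mu-F)_+$. Then $|d|_{2,1}^2\le C\int d^2/\mu\,dz\le Ch$. By (2.2),

$$
P(F,F)\ge P(\mu-d,\mu-d)\ge\nu\mu-C\sqrt h .
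$$

Take $z=(1,v)$ with $|v|\le1$. Then

$$
\mathcal R(F)\le2\nu+C|G|_{1,1}\le2\nu+C\sqrt{\Lambda\rho}.
$$

Duhamel's formula gives $F(t,x,z)\ge e^{-2\nu-CI}(\frac12\nu\mu-CJ)$, where

$$
I(v)=\int_0^1\sqrt{\Lambda\rho}\,(t-\tau,x-\tau v)\,d\tau,\qquad J(v)=\int_{1/2}^1\sqrt h\,(t-\tau,x-\tau v)\,d\tau .
$$

Since $\rho\le\Lambda$, Cauchy–Schwarz and Lemma 4 with $\theta=\frac12$ give $\int_{|v|\le1}I\,dv\le C\varepsilon_0^{1/3}$. By (4.2), $\int_{|v|\le1}J\,dv\le C\varepsilon_0^{1/2}$.

For small $\varepsilon_0$, Chebyshev's inequality shows that $F_1(t,x,\cdot)\ge c$ on at least half of the unit ball. Now use (2.1). ∎

## 5. Proof of Theorem 1(a)

The key estimate concerns functions of $z$ alone. Its source term decays faster than the weight imposed on the overshoot, which overcomes the velocity growth of hard potentials.

**Lemma 6.** For every $\eta>0$ there are $L_\eta\ge2$ and $C_\eta$ with the following property. Let $L\ge L_\eta$ and $F\ge0$, and suppose

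$$
|(wF-L)_+|_{8/3,73}\le L .
$$

Then $|F|_{1,2}+|F|_{2,5}\le CL$. Moreover, with $\rho=|(F-2\mu)_+|_1$,

$$
wP(F,F)\le\tfrac12L\,\mathcal R(F)+\eta L+C_\eta S,\qquad S:=\langle z\rangle^{-75}L^{13/8}\rho^{3/8}. \tag{5.1}
$$

*Proof.* Let $g=(F-L/w)_+$, $G=(F-2\mu)_+$ and $r=\rho/L$. Thus $S=\langle z\rangle^{-75}L^2r^{3/8}$. For large $L_\eta$ we have $g\le G$.

The hypothesis says that $|g|_{8/3,k+73}\le L$. Hence $|F|_{8/3,k-2}\le CL$, which gives the first assertion and $r\le C$. By (2.7),

$$
|G|_{2,k'}\le CLr^{1/5},\qquad |G|_{8/5}\le CLr^{2/5}.
$$

Note that $r^{2/5}\le Cr^{3/8}$. We estimate the three terms in

$$
P(F,F)\le P(F-g,F)+P(g,2\mu)+P(g,G).
$$

*First term.* Use (2.3) with $a=a'=k'$. Since $k\ge132$, we have $k+1-2k'\le-75$. Therefore

$$
wP(F-g,F)\le\tfrac18L\mathcal R(F)+C\langle z\rangle^{-75}(1+Lr^{1/5})^2\le\tfrac18L\mathcal R(F)+C+CS .
$$

*Second term.* By (2.2) with $p=8/3$ and $a=k+73$, we have $wP(g,2\mu)\le C\langle z\rangle^{-72}L$. This is at most $\eta L/2$ when $\langle z\rangle\ge R_\eta$, for a suitable $R_\eta$. When $\langle z\rangle\le R_\eta$, use (2.2) with $p=2$:

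$$
wP(g,2\mu)\le C_\eta|G|_{2,1}\le C_\eta Lr^{1/5}\le C_\eta(1+L^2r^{2/5})\le C_\eta(1+S).
$$

*Third term.* By (2.2) with $p=8/3$ and Young's inequality, for any $\delta>0$,

$$
wP(g,G)\le C\langle z\rangle^{-72}L^2r^{2/5}=C(L\rho)^{1/25}S^{24/25}\le\delta L\rho+C_\delta S .
$$

By (2.1), $\rho\le C\mathcal R(F)(z)+\sum_j\int_{|y-v|\le1}G_j\,dy$. The last sum is at most

$$
\min\big(Lr,\;CL\langle z\rangle^{2-k}\big)\le CLr^{3/8}\langle z\rangle^{-5(k-2)/8}\le CS/L .
$$

Thus $L\rho\le CL\mathcal R(F)+CS$. For small $\delta$, the third term is at most $\frac38L\mathcal R(F)+CS$.

Add the three bounds, and enlarge $L_\eta$ so that the constant terms sum to at most $\eta L/2$. ∎

We now prove Theorem 1(a). Assume first that, in addition to (1.2), $\|F_0\|_{k+1}<\infty$ and $\inf F_0/\mu>0$. Let $F$ be the maximal solution given by Lemma 3 with exponent $k+1$, and fix $T$ below its lifespan. Section 4 applies with $H=H(F_0)$.

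**The barrier.** Put $\eta=\nu_0/4$ and define

$$
L(t)=\begin{cases}\max(M,L_\eta)\,e^{\eta t},&t\le1,\\ \max\big(L_\eta,\;L(1)e^{-\eta(t-1)}\big),&t\ge1.\end{cases}
$$

Then $L_\eta\le L(t)\le CM$ and $L(t-\tau)\le e^{\eta\tau}L(t)$. Let $\phi=(wF-L)_+$ and

$$
Y(t)=\sup_{\tau_0\ge0}\ \sup_x\ \big|z\mapsto\phi(t,x-\tau_0v,z)\big|_{8/3,73}.
$$

Clearly $Y(0)=0$.

**Claim.** For small $\varepsilon$, if $Y\le L$ on $[0,t]$, then $Y(t)\le L(t)/2$ and $\|F(t)\|_k\le CL(t)^2$.

Under this hypothesis Lemma 6 applies on $[0,t]$. The function $\Lambda^2/\log\Lambda$ is increasing for $\Lambda\ge2$, so (1.2) gives

$$
\Lambda^2H/\log\Lambda\le C\varepsilon\qquad\text{for }2\le\Lambda\le CM. \tag{5.2}
$$

By Lemma 5, $\mathcal R(F)\ge4\eta$ on $[1,t]$. Also $L'=\eta L$ before time $1$, and $L'\ge-\eta L$ afterwards. So (5.1) yields

$$
(D+\mathcal R(F))(wF-L)\le-\tfrac12L\mathcal R(F)+\eta L-L'+CS\le CS\qquad\text{on }[0,t].
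$$

Let $\Lambda=L(t)$. At time $t-\tau$ we have $\rho\le Ce^{\eta\tau}\Lambda$, and hence $\rho\le Ce^{\eta\tau}(\rho\wedge\Lambda)$. The damping factor over a time $\tau$ is at most $Ce^{-4\eta\tau}$. Since $wF_0\le L(0)$, Duhamel's formula gives

$$
\phi(t,x,z)\le C\langle z\rangle^{-75}\Lambda^{13/8}\int_0^te^{-2\eta\tau}(\rho\wedge\Lambda)^{3/8}(t-\tau,x-\tau v)\,d\tau . \tag{5.3}
$$

In particular $\phi\le C\Lambda^2$, which is the second assertion of the claim.

Now replace $x$ by $x-\tau_0v$ in (5.3) and take the norm $|\cdot|_{8/3,73}$. The remaining weight is $\langle z\rangle^{-16/3}\le\langle z\rangle^{-4}$. Minkowski's inequality, Lemma 4 with $\theta=3/8$, and (5.2) give

$$
Y(t)\le C\Lambda^{13/8}\Lambda^{-5/8}\varepsilon^{1/3}\le\Lambda/2
$$

for small $\varepsilon$. This proves the claim.

**Continuation.** On $[0,T]$ the norm $\|F\|_{k+1}$ is bounded. So $\phi$ vanishes outside a bounded set of velocities and is uniformly Lipschitz along characteristics. Because of the supremum over $\tau_0$, this gives $Y(t+s)\le Y(t)+C's$, where $C'$ depends on $F$ and $T$.

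The claim now propagates $Y\le L$ over $[0,T]$ in steps of fixed length. Thus $|F|_{2,5}\le CM$ throughout the lifespan, and $F$ is global by Lemma 3(ii). We have shown that

$$
|F(t,x)|_{2,5}\le CL(t),\quad \|F(t)\|_k\le CL(t)^2,\quad H(F(t))\le H(F_0),\quad \mathcal R(F)\ge\nu_0\ \text{ for }t\ge1. \tag{5.4}
$$

**General data.** Let $F_0^n=F_0\mathbf 1_{|v|\le n}+\mu/n$. By dominated convergence, $H(F_0^n)\to H(F_0)$. For large $n$, these data satisfy (1.2) with $(2M,8\varepsilon)$ in place of $(M,\varepsilon)$. After reducing $\varepsilon$, the bounds (5.4) hold uniformly in $n$, with the barrier built from $2M$. They pass to the limit by Lemma 3(iii). Uniqueness is Lemma 3(i). ∎

## 6. Proof of Theorem 1(b)

Let $f=F-\mu$, and define

$$
Kf=P(f,\mu)+P(\mu,f)-\mu\mathcal R(f),\qquad \mathcal L=K-\nu .
$$

Then

$$
(D+\mathcal R(F))f=\Sigma(f):=Kf+P(f,f)=P(f,F)+P(\mu,f)-\mu\mathcal R(f). \tag{6.1}
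$$

Lemma 1 and (2.1) give

$$
w|\Sigma(f)|\le\tfrac18\|f\|_k\mathcal R(F)+C(1+\|F\|_k)|f|_{2,k'},\qquad |\Sigma(f)|\le C(1+\|F\|_k)\langle z\rangle^{-4}|f|_{2,k'}. \tag{6.2}
$$

### Step 1. Linear decay

Let $\mathcal H=L^2(Z,\mu^{-1}dz)$, and let $\pi$ be the orthogonal projection onto $\ker\mathcal L$. Put $\Pi f=\int\pi f\,dx$. The next lemma is proved in [2] under narrower angular assumptions, so we include a proof.

**Lemma 7.** On $L^2(\mathbb T^3;\mathcal H)$, the semigroup $\mathcal S(t)$ generated by $\mathcal L-v\cdot\nabla_x$ satisfies $\|\mathcal S(t)(I-\Pi)\|\le Ce^{-\lambda_1t}$ for some $\lambda_1>0$.

*Proof.* Norms and inner products are those of $\mathcal H$. The operator $K^+f=Kf+2\mu\mathcal R(f)$ is symmetric, preserves positivity and satisfies $|Kf|\le K^+|f|$.

By Lemma 2 with $q=3$, $K^+W^{-1}\le C\langle z\rangle^{-1}W^{-1}$. By Cauchy–Schwarz, $|Kf|^2\le K^+(W^{-1})\,K^+(W|f|^2)$. Symmetry of $K^+$ then gives

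$$
\|\langle z\rangle^{1/2}Kf\|^2\le C\big(W^{-1},K^+(W|f|^2)\big)\le C\|f\|^2 .
$$

By (2.2), $K$ maps $\mathcal H$ boundedly into $L^\infty$. So $\mathbf 1_{|v|\le R}K$ is Hilbert–Schmidt for each $R$, and $K$ is compact.

The form $\mathcal E(f)=-(\mathcal Lf,f)$ is nonnegative by the usual symmetrization. By Section 2, it vanishes exactly when $f/\mu$ is a collision invariant. Since $\inf\nu>0$, Weyl's theorem gives $\mathcal E(f)\ge c\|(I-\pi)f\|^2$. This handles the zero Fourier mode in $x$.

For a mode $\xi\ne0$, let $g$ solve $\partial_tg+\mathrm i(v\cdot\xi)g=\mathcal Lg$. For $e$ in an orthonormal basis of $\ker\mathcal L$, put $e_t=\exp(\mathrm itv\cdot\xi)\,e$. Then

$$
(g(t),e)=(g(0),e_t)+\int_0^t(\mathcal Lg(s),e_{t-s})\,ds .
$$

Plancherel's theorem in the direction of $\xi$, with Cauchy–Schwarz on the orthogonal planes, gives

$$
\int_{\mathbb R}|(g(0),e_t)|^2dt\le C|\xi|^{-1}\|g(0)\|^2 .
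$$

Also $\mathcal E(e_t)\le C\|\nu^{1/2}e\|^2$, so $|(\mathcal Lg,e_t)|\le C\mathcal E(g)^{1/2}$. Since $\frac d{dt}\|g\|^2=-2\mathcal E(g)$, we obtain

$$
T\|g(T)\|^2\le\int_0^T\|g\|^2dt\le C\|g(0)\|^2+C_T\big(\|g(0)\|^2-\|g(T)\|^2\big),
$$

with constants independent of $\xi$. Taking $T=2C$ gives a strict contraction, uniformly in $\xi$. ∎

### Step 2. An $L^1$–$L^\infty$ estimate

Let $t_1\ge1$ be the time at which $L$ decreases to $L_\eta$. Then $e^{\eta t_1}\le CM$, and (5.4) gives

$$
\|f(t)\|_k\le CM^2e^{-2\eta t}\quad(t\le t_1),\qquad \|F(t)\|_k\le C\quad(t\ge t_1). \tag{6.3}
$$

Let $t_1\le t_0<T$ and $0\le\lambda\le\nu_0/2$. Let $\mathcal X,\mathcal D,\mathcal Y$ be the suprema over $[t_0,T]$ of $e^{\lambda(t-t_0)}$ times, respectively,

$$
\|f(t)\|_k,\qquad \sup_x|f(t,x)|_1,\qquad \|f(t)\|_{L^1_{x,z}}.
$$

We have $\mathcal R(F)-\lambda\ge\mathcal R(F)/2$. So (6.1), the first bound in (6.2), and (2.7) give

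$$
\mathcal X\le\|f(t_0)\|_k+\tfrac14\mathcal X+C\mathcal X^{4/5}\mathcal D^{1/5}.
$$

Next integrate Duhamel's formula in $z$ and use the second bound in (6.2). Estimate time lags $\tau\le\delta$ directly, and use (4.2) and (2.7) for $\tau\ge\delta$. This gives

$$
\mathcal D\le C\|f(t_0)\|_k+C\delta\mathcal X+C_\delta\mathcal X^{4/5}\mathcal Y^{1/5}.
$$

For small $\delta$, Young's inequality yields

$$
\mathcal X\le C\big(\|f(t_0)\|_k+\mathcal Y\big). \tag{6.4}
$$

Take $t_0=t_1$ and $\lambda=\nu_0/2$. Then $\|f(T)\|_k\le Ce^{-\nu_0(T-t_1)/2}+C\sqrt\varepsilon$. Hence, given $\kappa>0$, if $\varepsilon$ is small enough,

$$
\|f(t)\|_k\le\kappa\qquad\text{for }t\ge t_2:=t_1+C_\kappa .
$$

### Step 3. Exponential decay

We use a splitting in the manner of [4, 13]. By Lemma 1,

$$
w|Kg|\le\big(\tfrac18\nu+C\langle z\rangle^{-1}\big)\|g\|_k .
$$

Choose $R$ so that the right side is at most $\frac14\nu\|g\|_k$ for $|v|>R$. By (2.4), the quadratic term $Q(f)=P(f,f)-\mathcal R(f)f$ satisfies $w|Q(f)|\le C\nu\|f\|_k^2$.

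Now take $t_0=t_2$ and $\lambda=\frac12\min(\nu_0,\inf\nu,\lambda_1)$. The problem

$$
(D+\nu)f_1=\mathbf 1_{|v|>R}Kf_1+Q(f),\qquad f_1(t_2)=f(t_2),
$$

is solved by a $\frac12$-contraction, and

$$
\mathcal X_1:=\sup_{[t_2,T]}e^{\lambda(t-t_2)}\|f_1(t)\|_k\le2\kappa+C\kappa\mathcal X .
$$

The remainder $f_2=f-f_1$ solves $(D-\mathcal L)f_2=\mathbf 1_{|v|\le R}Kf_1$ with zero data. Therefore

$$
f_2(t)=\int_{t_2}^t\mathcal S(t-s)\mathbf 1_{|v|\le R}Kf_1(s)\,ds .
$$

To justify this identity, let $g$ be the difference of its two sides. It is locally bounded in $L^1(\langle z\rangle^3dz\,dx)$ and satisfies $D|g|\le\mathcal L|g|+2\mu\mathcal R(|g|)$. Integrating against the collision invariant $\langle z\rangle^2$ and applying Grönwall's lemma gives $g=0$.

The source $\mathbf 1_{|v|\le R}Kf_1$ has norm at most $C\|f_1\|_k$ in $L^2(\mathbb T^3;\mathcal H)$. By Lemma 7, the norm of $(I-\Pi)f_2(t)$ is at most $Ce^{-\lambda(t-t_2)}\mathcal X_1$. Normalization gives $\Pi f=0$, so $\Pi f_2=-\Pi f_1$ obeys the same bound. Thus $\mathcal Y\le C\mathcal X_1$.

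Now (6.4) gives $\mathcal X\le C\kappa+C\kappa\mathcal X$. Fixing $\kappa$ small, we get $\mathcal X\le1$ for every $T$. Hence, for $t\ge t_1$,

$$
\|f(t)\|_k\le Ce^{-\lambda(t-t_1)}\le CM^2e^{-\lambda t},
$$

where we used $\lambda\le2\eta$. Together with (6.3), this proves Theorem 1(b). ∎

## 7. Proof of Theorem 2

We use the following result. It is the Euler case of [6, Theorem 1.2 and Remarks 1.4–1.5], applied to the profiles of [3] with adiabatic exponent $5/3$.

**Implosion theorem.** There are $T_*<\infty$ and a smooth solution $(\varrho,U)$ of

$$
\partial_t\varrho+\nabla\cdot(\varrho U)=0,\qquad \varrho(\partial_tU+U\cdot\nabla U)+\nabla\big(\tfrac35\varrho^{5/3}\big)=0
$$

on $[0,T_*)\times\mathbb T^3$ such that $\varrho$ is positive and unbounded.

Suppose Theorem 2 is false. Then there is $C_0$ such that, for all large $M$,

$$
\|F_0\|_k\le M,\quad H(F_0)\le\Omega(M)\frac{\log M}{M^2}\quad\Longrightarrow\quad \sup_{t,x}|F(t,x)|_{2,5}\le C_0M. \tag{7.1}
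$$

### Step 1. Scaling removes the entropy condition

Let $G_0\ge0$ be any periodic datum with $0<A:=\|G_0\|_k<\infty$. For small $r>0$ and $R<1/(2r)$, define on the unit cube centered at $0$

$$
F_0^r(x,z)=\mu(z)+r^{-1}G_0(x/r,z)\,\mathbf 1_{|x|\le rR}.
$$

Then $\|F_0^r\|_k\le M:=2A/r$. On $|x|\le rR$, the entropy integrand is at most

$$
F_0^r\log(F_0^r/\mu)\le M\langle z\rangle^{-k}\big(\log M+C\langle z\rangle^2\big),
$$

and it vanishes elsewhere. So $H(F_0^r)\le C_AR^3M^{-2}\log M$. We may therefore let $R=R(r)\to\infty$ as $r\to0$, slowly enough that (7.1) applies.

By Lemma 3(ii), the solutions $F^r$ are global. The functions $G^r(t,x,z)=rF^r(rt,rx,z)$ solve (1.1) on $\mathbb R^3$ and satisfy

$$
|G^r(t,x)|_{2,5}\le2C_0A,\qquad \|G^r(t)\|_k\le4Ae^{CC_0At}.
$$

Their initial data converge pointwise to $G_0$. By Lemma 3(iii), $G_0$ has a global solution $G$, which is periodic by uniqueness. It satisfies

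$$
\sup_{t,x}|G(t,x)|_{2,5}\le2C_0\|G_0\|_k. \tag{7.2}
$$

### Step 2. The hydrodynamic limit

Take $(\varrho,U)$ from the implosion theorem. Put $n=\varrho/\sum_jm_j$, define $\vartheta$ by $Nn\vartheta=\frac35\varrho^{5/3}$, and let

$$
\mathcal M(t,x,z)=n\Big(\frac{m_i}{2\pi\vartheta}\Big)^{3/2}e^{-m_i|v-U|^2/(2\vartheta)},\qquad \Psi=D\log\mathcal M .
$$

The function $\Psi$ is a polynomial of degree at most three in $v$. The Euler equations and their energy identity say that

$$
\int\mathcal M\Psi\phi\,dz=0\qquad\text{for every collision invariant }\phi. \tag{7.3}
$$

For $\kappa>0$, apply (7.2) to $G_0=\mathcal M(0)/\kappa$, and put $F^\kappa=\kappa G$. Then $F^\kappa$ solves (1.1) with the collision term multiplied by $1/\kappa$. It starts from $\mathcal M(0)$ and satisfies

$$
|F^\kappa(t,x)|_{2,5}\le A_1:=2C_0\|\mathcal M(0)\|_k. \tag{7.4}
$$

Define the local relative entropy $\mathfrak h(F)=\int\mathcal M\psi(F/\mathcal M)\,dz$ and the entropy production

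$$
\mathfrak D(F)=\frac14\iiint B_{ij}\,(F'F_*'-FF_*)\log\frac{F'F_*'}{FF_*}\,d\sigma\,dz_*\,dz .
$$

The entropy identity is valid by the remark after Lemma 3. It gives

$$
\frac d{dt}\int\mathfrak h(F^\kappa)\,dx=-\frac1\kappa\int\mathfrak D(F^\kappa)\,dx-\iint F^\kappa\Psi\,dz\,dx. \tag{7.5}
$$

Fix $T<T_*$. We claim that there is $C_T$ such that, for every $\delta>0$ and some $C_{T,\delta}$,

$$
\Big|\int F\Psi\,dz\Big|\le C_T\,\mathfrak h(F)+\delta+C_{T,\delta}\,\mathfrak D(F). \tag{7.6}
$$

Here $(t,x)\in[0,T]\times\mathbb T^3$ is arbitrary, and $F=F(z)\ge0$ is any function with $|F|_{2,5}\le A_1$.

First suppose $\mathfrak D(F)=0$. We show that $|\int F\Psi\,dz|\le C_T\mathfrak h(F)$. The left side is bounded, so we may assume that $\mathfrak h(F)$ is small. Then $F$ is close to $\mathcal M$ in $L^1$. Its third moments are bounded, so its moments of order at most two are also close to those of $\mathcal M$.

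By Section 2, $F=\mathcal Me^\phi$ for a collision invariant $\phi$, and the coefficient vector of $\phi$ has small norm $|\phi|$. Taylor expansion and (7.3) give $\int F\Psi\,dz=O(|\phi|^2)$, while $\mathfrak h(F)\ge c|\phi|^2$. Both estimates are uniform on $[0,T]\times\mathbb T^3$. This fixes $C_T$.

Now suppose (7.6) fails for some $\delta$. Then there are $F_l$ and $(t_l,x_l)$ that violate it with $C_{T,\delta}=l$. In particular $\mathfrak D(F_l)\to0$. Along a subsequence, $(t_l,x_l)$ converges and $F_l\rightharpoonup F$ weakly in the Hilbert space with norm $|\cdot|_{2,5}$.

It follows that $F_l\otimes F_l\rightharpoonup F\otimes F$ in $L^2(Z^2)$. The functional $\mathfrak D$ is convex and lower semicontinuous in this tensor product, so $\mathfrak D(F)=0$. Moments of order at most three converge, and $\mathfrak h$ is lower semicontinuous. In the limit we get $|\int F\Psi\,dz|\ge C_T\mathfrak h(F)+\delta$, which contradicts the first case. This proves (7.6).

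For $\kappa\le1/C_{T,\delta}$, (7.5), (7.6) and Grönwall's lemma give

$$
\int\mathfrak h(F^\kappa(t))\,dx\le\delta Te^{C_TT}\qquad(t\le T).
$$

Hence $F^\kappa(t)\to\mathcal M(t)$ in $L^1$ as $\kappa\to0$. By (7.4) and Fatou's lemma, $|\mathcal M(t,x)|_{2,5}\le A_1$ for all $t<T_*$. So $\varrho$ is bounded, a contradiction. ∎

## 8. Proof of Theorem 3

### Part (a)

Take $k=k_0$ and write $H=H(F_0)$. Since $\|F_0\|_k\le CM$, Theorem 1 applies if $C_*$ is large. Let $\lambda\le\nu_0/2$ be its decay rate, and put $\lambda'=4\lambda/5$.

Write $f=f^0+f^1$, where $(D+\mathcal R(F))f^0=0$ and $f^0(0)=f(0)$. By (5.4) and Theorem 1(b),

$$
\|f^0(t)\|_W\le CMe^{-\nu_0t},\qquad \|f^1(t)\|_k\le CM^2e^{-\lambda t}.
$$

By (2.7), the function $x\mapsto|f(t,x)|_{2,k'}$ is at most $CM^2$, and its integral is at most $CM^2H^{1/10}$. Insert the second bound of (6.2) into Duhamel's formula for $f^1$. Then (4.2) and (4.3) with $\theta=1$ give $|f^1(t,x)|_1\le CM^4H^{1/30}$. By (2.7) and (2.2),

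$$
|\Sigma(f)-\Sigma(f^0)|\le CM^2|f^1|_{2,k'}\le CM^5H^{1/150}e^{-\lambda't}. \tag{8.1}
$$

Lemma 2 gives, for every $g$,

$$
W|\Sigma(g)|\le C\langle z\rangle^{-1}\|g\|_W(1+\|g\|_W). \tag{8.2}
$$

Let $\mathcal Z(T)=\sup_{t\le T}e^{\lambda't}\|f(t)\|_W$. For $\langle z\rangle>R$, use (8.2) with $g=f$. For $\langle z\rangle\le R$, use (8.2) with $g=f^0$, together with (8.1) and $W\le Ce^{R^2}$. Then (6.1) yields, for some $C_1\ge1$,

$$
\mathcal Z\le C_1\Big(M^2+e^{R^2}M^5H^{1/150}+\frac{\mathcal Z(1+\mathcal Z)}R\Big).
$$

Take $R=20C_1^2M^2$. Choose $C_*$ so large that the middle term is at most $M^2$. Then $\mathcal Z(T)\le4C_1M^2$ implies $\mathcal Z(T)\le3C_1M^2$.

Suppose the latter bound holds at some $T$, as it does at $T=0$. By Lemma 2, the Picard iterates restarted at $T$ stay bounded by $2\|F(T)\|_W$ in $\|\cdot\|_W$, for a time depending only on $M$. On that interval, (6.1) and (8.2) give $\|f(T+s)\|_W\le\|f(T)\|_W+C_Ms$. Thus $\mathcal Z\le3C_1M^2$ propagates over any bounded time interval in steps of fixed length. ∎

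### Part (b)

Let $E$ be large. Put $E_n=2^nE$, $\delta_n=1/(n+1)$ and

$$
I_n=\big\{v:\ \big||v|^2/E_n-2\big|\le\delta_n\big\}.
$$

Let $\phi=4E\sqrt\mu\,\mathbf 1_{\{i=1,\ v\in I_0\}}$. Let $\chi$ be $\mathbf 1_{|v|\le1}$ times a collision invariant, chosen to have the same conserved quantities as $\phi$. Then $|\chi|\le e^{-cE}$.

The datum $F_0=\mu+\phi-\chi$ is nonnegative and normalized. It satisfies

$$
M:=\|F_0\|_W\asymp E^{1+q/2},\qquad \|F_0\|_{k_0}\le C,\qquad H(F_0)\le e^{-cE}\le\exp(-c'M^{2/(q+2)}).
$$

By Theorem 1, the solution is global and $\mathcal R(F)\le C\langle z\rangle$. By uniqueness it is independent of $x$. So $V=F_1/\sqrt{\mu_1}$ satisfies

$$
\partial_tV+C(1+|v|)V\ge\iint B_{11}\sqrt{\mu_1(v_*)}\,V(v')V(v_*')\,d\sigma\,dv_*. \tag{8.3}
$$

For $v\in I_{n+1}$ and $|v_*|\le1$,

$$
|v'|^2=\tfrac{1+s}2|v|^2+O(|v|),\qquad |v_*'|^2=\tfrac{1-s}2|v|^2+O(|v|).
$$

If $E$ is large, then for every $n$ both $v'$ and $v_*'$ lie in $I_n$ whenever $|s|\le(\delta_n-\delta_{n+1})/6$. The integral of $b_{11}$ over this range is at least $c(n+1)^{-4}$.

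Set $t_0=0$, $t_{n+1}=t_n+E_n^{-1/2}$ and $a_n=\inf_{I_n}V(t_n)$. By (8.3), $V\ge ca_n$ on $[t_n,t_{n+1}]\times I_n$. Applying (8.3) on $I_{n+1}$ then gives

$$
a_{n+1}\ge cE_n^{-1/2}(n+1)^{-4}a_n^2\ge a_n^2/E_n
$$

for large $E$. Thus $y_n=a_n/E_{n+1}$ satisfies $y_{n+1}\ge y_n^2$ and $y_0\ge2$. It follows that $\|F(t_n)\|_W\ge a_n\to\infty$, while $t_n\le4E^{-1/2}$. ∎
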